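\documentclass[a4paper]{scrarticle}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}
\newcommand{\stopsign}{\hfill$\blacktriangleleft$}
\DeclareMathOperator{\vol}{vol}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{condition}[thm]{Condition}
\newtheorem{rk}[thm]{Remark}

\begin{document}
\title{Regular subgraphs are the only obstruction to the power-law hypothesis for PageRank on undirected graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The \textit{power-law hypothesis} predicts that PageRank and degree have the same power-law exponent. On undirected graphs it has been verified one model at a time, and it is known to fail for unions of regular graphs. We prove that every counterexample with degree exponent $\tau>2$ contains this structure: for arbitrarily large $r$, it has $r$-regular subgraphs on a fraction $r^{-O(1)}$ of its vertices. We then classify all graph classes that are closed under subgraphs and disjoint unions. If the class omits a tree, then PageRank is of the order of the degree. If it contains regular graphs of every degree, then PageRank can be constant. In every other class the hypothesis holds, and the worst ratio of the two tails at level $k$ is
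\[\exp\Big(-(1+o(1))(\tau-1)\sqrt{2(\tau-2)\log(1/c)\log k}\Big),\]
where $c$ is the damping factor. This covers all planar graphs and all networks grown with boundedly many edges per new vertex. No randomness is required. For any growth rule whose attachment probabilities are at most linear in the degree, we show that the two tails agree up to a constant factor, while the directed version of the same network violates the hypothesis for $c$ close to one.
\end{abstract}

\noindent\textbf{Mathematics Subject Classifications (2020).} 05C80 (primary); 05C81, 05C35 (secondary)\\
\textbf{Key words.} PageRank, scale-free network, regular subgraph, rich club, growing network.

\section{Introduction and Results}
\subsection{Introduction}
PageRank \cite{BrPa98} scores each vertex of a network by the time that a restarting random walk spends there. Measurements on the web \cite{PaRaUp06} led to the \textit{power-law hypothesis}: in a scale-free network, PageRank inherits the power-law exponent of the (in-)degree. For directed graphs the answer depends on the model. It is positive for the configuration model \cite{ChLiOl17} and negative for preferential attachment \cite{BaOC22,ABBP}.

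For undirected graphs, Henning, van der Hofstad and Litvak \cite{HHL} proved that PageRank never exceeds the degree, so that the hypothesis becomes a question about lower bounds. They obtain a lower bound when most hubs have a positive proportion of neighbors of bounded degree. They verify this condition for the configuration model and for preferential attachment by computing in the local limit. Together with Borgs, they recently treated preferential attachment with finitely many vertex types \cite{BHHL}. On the other hand, PageRank is constant on a disjoint union of regular graphs, whatever the degree distribution \cite[Section 3]{HHL}. In \cite[Section 4.3]{HHL} it is suggested that this example is exceptional, and the true scope of the hypothesis is left open.

\paragraph{Main innovation in this paper.}
We study this scope without fixing a model. Our starting point is a pair of lower bounds on PageRank that hold on every undirected graph (Theorem \ref{thm:lower}). The same method gives our two main results. Theorem \ref{thm:inverse} shows that every counterexample contains large regular subgraphs, inside a set of hubs that keep a fixed share of their edges among themselves. Theorem \ref{thm:classes} determines the worst-case behavior of PageRank in every graph class closed under subgraphs and disjoint unions. In particular, the hypothesis holds throughout such a class \textit{if and only if}, for some $r$, the class contains no $r$-regular graph. These results apply even when all neighbors of all hubs have large degree, where the condition of \cite{HHL} gives no information.

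In this generality the exponents agree, but the tails may differ by a subpolynomial factor. In Section \ref{sec:app} we remove that factor for all growing networks with at most linear attachment (Theorem \ref{thm:growth}), a family that includes the preferential attachment models of \cite{HHL,BHHL}. Section \ref{sec:sharp} gives examples showing that the results of Section 1 are sharp. In Section \ref{sec:disc} we prove that the failure found in \cite{BaOC22} for directed preferential attachment extends to general growth rules when the damping factor is large (Theorem \ref{thm:directed}).

Two ingredients have predecessors. Eden, Ron and Rosenbaum \cite{ERR} sample edges in graphs of bounded arboricity by random walks of logarithmic length, and their layering of the vertices is close in spirit to Lemmas \ref{lem:spread} and \ref{lem:iterate}. Lemma \ref{lem:regular} is a quantitative form of a theorem of Pyber, R\"odl and Szemer\'edi \cite{PRS}, and we claim no novelty for it.

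\subsection{Basic notions}
\paragraph{Definitions.}
Graphs $G=(V,E)$ are finite, undirected and without loops. Multiple edges are allowed unless the graph is called simple. We write $a_{ij}$ for the number of edges between $i$ and $j$, and $d_i=\sum_j a_{ij}$ for the degree. For $S\subseteq V$, let $\vol(S)=\sum_{i\in S}d_i$, and let $e(S)$ be the number of edges with both ends in $S$. Subgraphs need not be induced, and regular subgraphs are non-empty. If the edges are given any orientation, with out-degrees $m_i$, then
\begin{equation}\label{eq:orient}
e(S)\le \sum_{i\in S}m_i .
\end{equation}
Orientations serve only for counting. Until Section \ref{sec:disc}, PageRank is that of the undirected graph.

\paragraph{The PageRank equation.}
Fix a damping factor $c\in(0,1)$. On a graph without isolated vertices, the \textbf{graph-normalized PageRank} is the unique solution of
\begin{equation}\label{eq:PR}
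R_i=1-c+c\sum_{j\in V}a_{ij}\frac{R_j}{d_j},\qquad i\in V.
\end{equation}
Let $(X_s)_{s\ge0}$ be simple random walk on $G$. Dividing \eqref{eq:PR} by $d_i$ and iterating, as in \cite[Theorem 1.1]{HHL}, gives
\begin{equation}\label{eq:walk}
\frac{R_i}{d_i}=(1-c)\sum_{s\ge0}c^s\,\E\Big[\frac1{d_{X_s}}\,\Big|\,X_0=i\Big].
\end{equation}
Hence $1-c\le R_i\le d_i$. We call $Z_i=d_i/R_i$ the \textbf{deficit} of $i$, and put $S_t=\{i\colon Z_i>t\}$ for $t>0$. Since $R_i\ge 1-c$,
\begin{equation}\label{eq:bigdegree}
d_i>(1-c)t\qquad\text{for all } i\in S_t.
\end{equation}

\paragraph{Graph sequences.}
Let $G_n=(V_n,E_n)$ be deterministic or random graphs without isolated vertices, with $|V_n|$ deterministic. Let $\phi_n$ be a uniform vertex and $D_n=d_{\phi_n}$.

\begin{condition}[Convergence of degrees]\label{cond}
(a) $D_n\to D$ in distribution; (b) $\E[D_n]\to\E[D]<\infty$.\stopsign
\end{condition}

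Under (a), the pairs $(d_{\phi_n},R_{\phi_n})$ are tight. Throughout, $(D,R)$ denotes \textit{any} subsequential limit in distribution. If $G_n$ converges locally weakly, then $R$ is the PageRank at the root of the limit \cite{GHL}, but we never need this.

\begin{defn}[Power-law hypothesis]
We say that $D$ has a \textbf{power law with exponent $\tau$} if $\PP(D>k)=\mathcal L(k)k^{-(\tau-1)}$ with $\mathcal L$ slowly varying. The \textbf{power-law hypothesis} then holds if $\PP(R>k)=k^{-(\tau-1)+o(1)}$ as $k\to\infty$. It holds in the \textbf{strong form} if there is $b>0$ with $b\,\PP(D>k)\le\PP(R>k)\le\PP(D>k)$ for all large $k$.\stopsign
\end{defn}

As $R\le D$, only lower bounds are at stake. We obtain them from
\begin{equation}\label{eq:Phi}
\E\big[D\ind{D/R>t}\big]\le \Phi(t):=\limsup_{n\to\infty}\frac{\E[\vol(S_t)]}{|V_n|},
\end{equation}
which follows from the Portmanteau theorem. Finally, write $x_\Delta=\sum_i d_i\ind{d_i>\Delta}$. If Condition \ref{cond} holds and $D$ has a power law with exponent $\tau>2$, then, with $\eta=(\tau-2)/2$,
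\begin{equation}\label{eq:UI}
\lim_{n\to\infty}\frac{\E[x_\Delta]}{|V_n|}=\E\big[D\ind{D>\Delta}\big]=O(\Delta^{-\eta})\qquad\text{as }\Delta\to\infty.
\end{equation}

\subsection{Results}
\subsubsection{Lower bounds on PageRank}
Our first result complements the bound $R_i\le d_i$, and is equally free of assumptions.

\begin{thm}[PageRank is almost the degree]\label{thm:lower}
Let $G$ have $n$ vertices, none of them isolated, and let $(m_i)$ be the out-degrees in any orientation of $G$.
\begin{enumerate}[(a)]
\item For every $q>1$,
\[\sum_{i}\frac{d_i^{\,q}}{R_i^{\,q-1}}\le \frac{4^q(2/c)^{q(q-1)}}{(1-c)^{q-1}}\sum_i m_i^q .\]
\item For every $\lambda\in(0,c)$ there is $b=b(c,\lambda)>0$ such that, with $m=\max_j m_j$,
\[R_i\ge \frac{b\,d_i}{m}\exp\Big(-\sqrt{2\log(1/\lambda)\log n}\Big)\qquad\text{for all }i\in V.\]
\end{enumerate}
\end{thm}

For instance, simple planar graphs can be oriented with $m\le3$, so that $R_i=d_in^{-o(1)}$ at every vertex. The proof rests on two lemmas. The first says that a large deficit forces many neighbors to have a large deficit too.

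\begin{lemma}[Deficits spread]\label{lem:spread}
Let $\lambda\in(0,c)$ and $t>0$. Every $i\in S_t$ has at least $(1-\lambda/c)d_i$ edges to $S_{\lambda t}$. Consequently,
\begin{equation}\label{eq:spread}
\vol(S_t)\le \frac{2c}{c-\lambda}\,e(S_{\lambda t}).
\end{equation}
\end{lemma}
\begin{proof}
A vertex $j\notin S_{\lambda t}$ has $R_j/d_j\ge 1/(\lambda t)$. For $i\in S_t$, equation \eqref{eq:PR} therefore gives
\[\frac{d_i}{t}>R_i\ge \frac{c}{\lambda t}\sum_{j\notin S_{\lambda t}}a_{ij},\]
which is the first claim. Now sum over $i\in S_t$. Since $S_t\subseteq S_{\lambda t}$, every edge counted lies inside $S_{\lambda t}$, and it is counted at most twice.
\end{proof}

\begin{lemma}[Iteration in sparse graphs]\label{lem:iterate}
Let $m>0$ and $x\ge 0$ be such that $e(S)\le m|S|+x$ for all $S\subseteq V$. Let $\lambda\in(0,c)$ and $A=2c/[(c-\lambda)(1-c)\lambda]$. Then, for all integers $h\ge0$,
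\[\vol\big(S_{Am\lambda^{-h}}\big)\le \lambda^{h(h+1)/2}\vol(V)+hAx .\]
\end{lemma}
\begin{proof}
By \eqref{eq:bigdegree}, $|S_{\lambda t}|\le \vol(S_{\lambda t})/[(1-c)\lambda t]$. Hence \eqref{eq:spread} yields
\[\vol(S_t)\le \frac{Am}{t}\vol(S_{\lambda t})+Ax.\]
At $t=Am\lambda^{-h}$ the prefactor equals $\lambda^h\le1$, and the claim follows by induction on $h$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
(a) Write $\Sigma=\sum_i d_iZ_i^{q-1}$ for the left-hand side. By \eqref{eq:spread} with $\lambda=c/2$ and \eqref{eq:orient},
\[\sum_i d_i\ind{Z_i>t}\le 4\sum_i m_i\ind{2Z_i/c>t}.\]
Integrate against $(q-1)t^{q-2}\,dt$ over $(0,\infty)$. Then use H\"older's inequality and $Z_i\le d_i/(1-c)$ to get
\[\Sigma\le 4(2/c)^{q-1}\sum_i m_iZ_i^{q-1}\le 4(2/c)^{q-1}\Big(\sum_i m_i^q\Big)^{1/q}\Big(\frac{\Sigma}{1-c}\Big)^{1-1/q}.\]
Solving for $\Sigma$ proves (a).

(b) Apply Lemma \ref{lem:iterate} with $x=0$ and $h=\lceil\sqrt{2\log n/\log(1/\lambda)}\,\rceil$, and put $t=Am\lambda^{-h}$. Since $\vol(V)\le 2mn$, we obtain $\vol(S_t)\le 2m$. By \eqref{eq:bigdegree}, any vertex of $S_t$ has degree larger than $(1-c)Am>2m$. Hence $S_t$ is empty, which proves (b) with $b=\lambda/A$.
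\end{proof}

\subsubsection{The structure of counterexamples}
We next describe what a graph must contain for the hypothesis to fail. The following notion combines the rich clubs of \cite{ZhMo} with the cohesive sets of \cite{Mo}.

\begin{defn}[Clubs]
A set $S\subseteq V$ is an \textbf{$(\varepsilon,k)$-club} if every $i\in S$ has $d_i\ge k$ and has at least $\varepsilon d_i$ edges to $S$. Unions of such sets are again $(\varepsilon,k)$-clubs, so there is a largest one, possibly empty, which we denote by $K_{\varepsilon,k}$. For $r\in\N$, let $\mathrm{reg}_{\varepsilon,r}(G)$ be the largest number of vertices of an $r$-regular subgraph with all its vertices in $K_{\varepsilon,r}$, or zero if there is none. Put
\[\varrho_\varepsilon(r)=\limsup_{n\to\infty}\frac{\E[\mathrm{reg}_{\varepsilon,r}(G_n)]}{|V_n|}.\]
\stopsign
\end{defn}

For disjoint unions of regular graphs, $\varrho_1(r)\ge\PP(D=r)$. Thus $\varrho_1$ does not decay faster than every power in the example of \cite{HHL}. All counterexamples share this feature:

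\begin{thm}[Every counterexample contains large regular subgraphs]\label{thm:inverse}
Assume Condition \ref{cond}, and let $D$ have a power law with exponent $\tau>2$. Then at least one of the following holds.
\begin{enumerate}[(a)]
\item All moments of $D/R$ are finite, and the power-law hypothesis holds.
\item There are $\varepsilon>0$ and $p<\infty$ such that $\varrho_\varepsilon(r)\ge r^{-p}$ for infinitely many $r$.
\end{enumerate}
\end{thm}

The proof needs regular subgraphs whose degree is polynomial in the edge density. The next lemma adapts the matching argument of \cite{PRS}. Much sharper results on regular subgraphs are known \cite{JaSu,CJMM}; we include a proof to make the dependence on $r$ explicit. We use a theorem of Alon, Friedland and Kalai \cite{AFK}: \textit{if $p$ is prime, then every graph with maximum degree at most $2p-1$ and average degree greater than $2p-2$ has a $p$-regular subgraph.}

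\begin{lemma}[Graphs without regular subgraphs are sparse]\label{lem:regular}
There is an absolute constant $C_0$ such that, if $\Delta\ge3$ and $S\subseteq V$ contains no $r$-regular subgraph, then
\[e(S)\le C_0r^5(\log\Delta)|S|+x_\Delta .\]
\end{lemma}
\begin{proof}
Deleting the vertices of degree above $\Delta$ removes at most $x_\Delta$ edges. All edge multiplicities in $S$ are below $r$, because $r$ parallel edges form an $r$-regular subgraph. Choose a prime $p\in[r,2r]$, and put
\[N=8p,\qquad \beta=\lceil 2N\log\Delta\rceil,\qquad d=N^3\beta=O(r^4\log\Delta).\]
It suffices to find an $r$-regular subgraph in any simple graph with $n$ vertices, more than $2dn$ edges and maximum degree at most $\Delta$. Pass to a bipartite subgraph with at least half of the edges, and repeatedly delete vertices of degree below $d$. This leaves a non-empty bipartite graph $H_1$ of minimum degree at least $d$, with classes $I$ and $J$, where $|I|\ge|J|$.

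\textit{Step 1: Balanced edge weights.} We perform $N^2\beta$ rounds, each of which deletes at most $N$ edges at every vertex of $I$. Let $H_s$ be the graph before round $s$; no vertex of $I$ is isolated in it. With $\Gamma_s(X)$ the set of neighbors of $X$ in $H_s$, put
\[\rho_s=\max_{\emptyset\ne X\subseteq I}\frac{|X|}{|\Gamma_s(X)|}\in[1,\Delta].\]
Apply Hall's theorem to $N$ copies of each vertex of $I$ and $\lceil N\rho_s\rceil$ copies of each vertex of $J$. It shows that every vertex of $I$ can send $N$ tokens along edges of $H_s$ so that no vertex of $J$ receives more than $(N+1)\rho_s$ tokens. Give each edge that is used a weight equal to its number of tokens divided by $N$, and delete these edges to obtain $H_{s+1}$.

The sequence $(\rho_s)$ is non-decreasing. Split the rounds into $\beta$ blocks of $N^2$ consecutive rounds. Since $(1+1/N)^\beta\ge\Delta$, there is a block within which $\rho_s$ grows by a factor of at most $1+1/N$. Let $s$ be its first round, let $X$ attain $\rho=\rho_s$, and let $Y=\Gamma_s(X)$. Consider the edges at $X$ that are used in this block. They all end in $Y$. Their total weight is $N^2$ at each vertex of $X$, and at most $(N+1)^2\rho$ at each vertex of $Y$.

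\textit{Step 2: Sampling.} Keep all of $Y$, and keep each vertex of $X$ with probability $1/\rho$. At each kept vertex of $X$, keep each of the above edges with probability equal to its weight. All choices are independent. In expectation this leaves $2|Y|$ vertices and $N^2|Y|$ edges.

Given that a vertex is kept, its degree is a sum of independent indicators with mean at most $F=(N+1)^2$. Its expected excess over $F$ is therefore at most $\sqrt F=N+1$. Deleting excess edges gives maximum degree at most $F$ and leaves at least $(N^2-2N-2)|Y|$ edges in expectation. Hence some outcome has average degree at least
\[N^2-2N-2>F\Big(1-\frac4{N+1}\Big)>F\Big(1-\frac1{2p}\Big).\]

\textit{Step 3: Exact regularity.} By K\"onig's theorem, this bipartite graph is a union of $F$ disjoint matchings. The $2p-1$ largest of them form a graph with maximum degree at most $2p-1$ and average degree at least $(2p-1)(1-1/(2p))>2p-2$. By \cite{AFK} it has a $p$-regular subgraph. That subgraph is bipartite, so it splits into $p$ perfect matchings, and any $r$ of them form an $r$-regular subgraph.
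\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:inverse}]
Suppose that (b) fails, so that every $\varrho_\varepsilon$ decays faster than any power.

\textit{Step 1: Clubs have small volume.} Fix $\varepsilon>0$. We show that
\[\kappa_\varepsilon(k)=\limsup_{n\to\infty}\frac{\E[\vol(K_{\varepsilon,k})]}{|V_n|}\]
also decays faster than any power. Fix $B>0$, and put $K=K_{\varepsilon,k}$, $r=\lfloor k^{1/6}\rfloor$ and $\Delta=k^B$. Let $U$ be the vertex set of a largest $r$-regular subgraph in $K$, with $U=\emptyset$ if there is none. Since $K\subseteq K_{\varepsilon,r}$, we have $|U|\le\mathrm{reg}_{\varepsilon,r}(G_n)$. By maximality, $K\setminus U$ contains no $r$-regular subgraph. Lemma \ref{lem:regular} and $|K|\le\vol(K)/k$ give
\[\frac\varepsilon2\vol(K)\le e(K)\le e(K\setminus U)+\vol(U)\le \frac{C_0r^5\log\Delta}{k}\vol(K)+\Delta|U|+2x_\Delta .\]
For large $k$, the coefficient of $\vol(K)$ on the right is at most $\varepsilon/4$. By \eqref{eq:UI},
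\[\kappa_\varepsilon(k)\le \frac4\varepsilon k^B\varrho_\varepsilon(\lfloor k^{1/6}\rfloor)+O(k^{-B\eta})=O(k^{-B\eta}).\]
As $B$ is arbitrary, the claim follows.

\textit{Step 2: Large deficits are rare.} Let $S$ consist of vertices of degree at least $k$. Repeatedly remove from $S$ a vertex $i$ with fewer than $\varepsilon d_i$ edges to the current set. What remains is an $(\varepsilon,k)$-club, and so
\[e(S)\le\varepsilon\vol(S)+\vol(K_{\varepsilon,k}).\]
Let $\lambda=c/2$. By \eqref{eq:bigdegree}, this applies to $S=S_{\lambda t}$ with $k=(1-c)\lambda t$. Together with \eqref{eq:spread}, it gives
\[\Phi(t)\le 4\varepsilon\,\Phi(\lambda t)+4\kappa_\varepsilon((1-c)\lambda t).\]
Given $p>0$, choose $\varepsilon=\lambda^p/8$. By Step 1 and $\kappa_\varepsilon\le\E[D]$, there is $M<\infty$ such that
\[t^p\Phi(t)\le\tfrac12(\lambda t)^p\Phi(\lambda t)+M\qquad\text{for all }t>0.\]
Iterating and using $\Phi\le\E[D]$, we get $\Phi(t)\le 2Mt^{-p}$. By \eqref{eq:Phi} and $D\ge1$, all moments of $D/R$ are finite. For every $\delta>0$ it follows that
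\[\PP(R>k)\ge\PP(D>k^{1+\delta})-\PP(D/R>k^\delta)=k^{-(1+\delta)(\tau-1)+o(1)},\]
which proves (a).
\end{proof}

\subsubsection{Classification of graph classes}
For classes of graphs, the obstruction in Theorem \ref{thm:inverse} is both necessary and sufficient. Moreover, only three kinds of worst-case behavior occur.

\begin{thm}[Trichotomy for the power-law hypothesis]\label{thm:classes}
Let $\mathcal C$ be a class of simple graphs that is closed under subgraphs and disjoint unions, and let $\tau>2$. Exactly one of the following cases occurs.
\begin{enumerate}[(a)]
\item \textbf{Some tree is not in $\mathcal C$.} Then there is $b>0$ such that $b\,d_i\le R_i\le d_i$ at every vertex of every graph in $\mathcal C$ without isolated vertices. In particular, the hypothesis holds in the strong form.
\item \textbf{All trees are in $\mathcal C$, but for some $r\ge1$ no $r$-regular graph is.} Then every sequence in $\mathcal C$ that satisfies Condition \ref{cond}, with $D$ having a power law with exponent $\tau$, obeys
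\begin{equation}\label{eq:rate}
\frac{\PP(R>k)}{\PP(D>k)}\ge \exp\Big(-(1+o(1))(\tau-1)\sqrt{2(\tau-2)\log(1/c)\log k}\Big).
\end{equation}
For some such sequence, \eqref{eq:rate} is an equality. Thus the hypothesis always holds, but its strong form can fail.
\item \textbf{For every $r\ge1$, some $r$-regular graph is in $\mathcal C$.} Then for every $\N$-valued $D$ with finite mean there is a sequence in $\mathcal C$ that satisfies Condition \ref{cond} and has $R=1$.
\end{enumerate}
\end{thm}

Case (b) includes forests, planar graphs, graphs without a $K_t$-minor for a fixed $t\ge3$, and graphs of degeneracy at most a fixed $m\ge1$. It also includes classes of unbounded average degree \cite{PRS}. The constant in \eqref{eq:rate} is the same for all of them. The lower bound does not need the graphs to be simple:

\begin{pro}[Lower bound without regular subgraphs]\label{pro:rate}
Assume Condition \ref{cond}, and let $D$ have a power law with exponent $\tau>2$. If, for some fixed $r$, no $G_n$ has an $r$-regular subgraph, then \eqref{eq:rate} holds.
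\end{pro}
\begin{proof}
Fix $\lambda\in(0,c)$ and an integer $h\ge2$. By Lemma \ref{lem:regular} with $\Delta=\mathrm e^{h^3}$, we may apply Lemma \ref{lem:iterate} with $m=C_0r^5h^3$ and $x=x_\Delta$. With $t_h=AC_0r^5h^3\lambda^{-h}$, this and \eqref{eq:UI} give
\[\Phi(t_h)\le\lambda^{h(h+1)/2}\,\E[D]+O(h\mathrm e^{-\eta h^3}).\]
Here $\log t_h=(1+o(1))h\log(1/\lambda)$, and $\Phi$ is non-increasing. Since $\lambda<c$ is arbitrary,
\begin{equation}\label{eq:lognormal}
\Phi(t)\le\exp\Big(-(1+o(1))\frac{(\log t)^2}{2\log(1/c)}\Big)\qquad\text{as }t\to\infty.
\end{equation}
By \eqref{eq:Phi}, for $t\ge1$,
\[\PP(R>k)\ge\PP(D>kt)-\PP(D>kt,\ D/R>t)\ge\PP(D>kt)-\Phi(t)/k.\]
Fix $\delta>0$ and take $\log t=(1+\delta)\sqrt{2(\tau-2)\log(1/c)\log k}$. By \eqref{eq:lognormal}, the last term is at most $k^{-1-(1+\delta)^2(\tau-2)+o(1)}$. This is negligible compared with $\PP(D>kt)=k^{-(\tau-1)+o(1)}$. Finally, Potter's bounds \cite[Theorem 1.5.6]{BGT} give $\PP(D>kt)=t^{-(\tau-1)+o(1)}\PP(D>k)$ as $k,t\to\infty$. Letting $\delta\downarrow0$ proves \eqref{eq:rate}.
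\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:classes}]
A simple $r$-regular graph contains every tree with at most $r$ edges. Hence exactly one of the three cases occurs.

For (a), let $T\notin\mathcal C$ be a rooted tree with $h$ vertices. Put $\lambda=c/2$ and $t=2h\lambda^{-h}/(1-c)$. By Lemma \ref{lem:spread} and \eqref{eq:bigdegree}, for $0\le j\le h$ every vertex of $S_{\lambda^jt}$ has more than $h$ neighbors in $S_{\lambda^{j+1}t}$. If $S_t$ were non-empty, we could thus embed $T$ one vertex at a time, sending the vertices at depth $j$ to unused vertices of $S_{\lambda^jt}$. This is impossible for a graph in $\mathcal C$. So $S_t=\emptyset$, and (a) holds with $b=1/t$.

The lower bound in (b) is Proposition \ref{pro:rate}. The sequences required in (b) and (c) are constructed in Section \ref{sec:sharp}.
\end{proof}

\section{Applications}\label{sec:app}
We first turn Theorem \ref{thm:lower} into a criterion that is easy to check. We then prove the strong form of the hypothesis for a large family of growing networks.

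\subsection{Application to graphs with light-tailed orientations}

\begin{cor}[Range of the PageRank exponent]\label{cor:exponent}
Assume Condition \ref{cond}(a), and let $D$ have a power law with exponent $\tau>2$. Suppose that the graphs $G_n$ have orientations with $\sup_n\E[m_{\phi_n}^q]<\infty$ for some $q>\tau-1$. Then
\begin{equation}\label{eq:exponent}
\PP(R>k)\ge k^{-(\tau-1)\frac{q-1}{q-\tau+1}+o(1)}.
\end{equation}
If this assumption is met for every $q$, then the power-law hypothesis holds.
\end{cor}
\begin{proof}
By Theorem \ref{thm:lower}(a) and Fatou's lemma, $\E[D^qR^{1-q}]<\infty$. By Markov's inequality,
\[\PP(R>k)\ge\PP(D>y)-\PP(D>y,\ R\le k)\ge\PP(D>y)-O(k^{q-1}y^{-q}).\]
For $y=k^\gamma$ with any $\gamma>(q-1)/(q-\tau+1)$, the last term is $o(\PP(D>y))$. This gives \eqref{eq:exponent}. The final claim follows by letting $q\to\infty$.
\end{proof}

Two orientations are natural. In any graph, one can repeatedly remove a vertex of minimum degree and orient its remaining edges away from it. Then $m_i$ is at most the core number of $i$, so the hypothesis holds whenever all moments of the core numbers stay bounded. In a growing network, one can orient edges from young to old. The hypothesis then holds whenever the numbers of edges brought by new vertices have bounded moments of all orders, no matter where those edges go.

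\subsection{Application to growing networks}

\begin{defn}[At most linear attachment]\label{def:growth}
Let $G_{n_0}$ be a fixed graph on $[n_0]=\{1,\dots,n_0\}$ without isolated vertices. For $t\ge n_0$, let $G_{t+1}$ arise from $G_t$ by joining a new vertex $t+1$ to $[t]$ with at least one and at most $m$ edges. Write $d_i(t)$ for the degree of $i$ in $G_t$. The process has \textbf{at most linear attachment} with constant $C>0$ if it is adapted to a filtration $(\mathcal F_t)$ for which
\begin{equation}\label{eq:linear}
\E[a_{t+1,i}\mid\mathcal F_t]\le C\,\frac{d_i(t)}{t}\qquad\text{for all }t\ge n_0,\ i\in[t].
\end{equation}
\stopsign
\end{defn}

The rule may depend on the whole history, and the edges of a new vertex may be dependent. Since $\sum_id_i(t)\ge t$, the following rules all satisfy \eqref{eq:linear}.
\begin{itemize}
\item[$\rhd$] Affine preferential attachment, as in \cite{HHL}.
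\item[$\rhd$] Attachment proportional to the degree times a weight in a fixed compact subset of $(0,\infty)$. The weight may depend on types, positions, fitnesses and time. The model of \cite{BHHL} is a special case.
\item[$\rhd$] Attachment to the position of a simple random walk at an independent time, started from a uniform or a degree-biased vertex. Indeed, each step preserves the bound $\PP(X_s=i\mid\mathcal F_t)\le d_i(t)/t$. Attaching to two consecutive positions closes a triangle, so these graphs need not be locally tree-like.
\item[$\rhd$] An arbitrary choice among boundedly many candidates drawn by the rules above.
\end{itemize}

\begin{thm}[Strong power-law hypothesis for growing networks]\label{thm:growth}
Let $(G_n)$ have at most linear attachment and satisfy Condition \ref{cond}(a). Then, for all $k\ge m$ and $\varepsilon\in(0,1)$,
\begin{equation}\label{eq:growth}
\PP\Big(D>3k,\ R<\frac{c(1-c)}{12m}\,\varepsilon^{C+1}k\Big)\le 2\varepsilon\,\PP(D>k).
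\end{equation}
In particular, if $D$ has a power law, then the hypothesis holds in the strong form.
\end{thm}

Convergence of the degree distribution forces most hubs to have gained many edges recently. By \eqref{eq:linear}, the young vertices that brought those edges have had no time to become hubs themselves.

\begin{proof}
Let $n$ be large, put $n'=\lceil\varepsilon n\rceil$, and let $N(t)$ be the number of vertices of degree above $k$ in $G_t$. Call an edge from $t+1$ to $i\le t$ \textit{marked} if $n'\le t<n$ and $k<d_i(t)\le3k$. Degrees grow by at most $m\le k$ per step. Hence each vertex receives at most $3k$ marked edges, and there are at most $3kN(n)$ marked edges in total.

Suppose that $d_i(n)>3k$, and that $i$ is not among the $N(n')$ vertices of degree above $k$ at time $n'$. When its degree first exceeds $k$, it is at most $2k$. So $i$ receives at least $k$ marked edges.

Put $L=6m\varepsilon^{-C-1}$, and call a marked edge \textit{bad} if its younger end has degree above $L$ in $G_n$. For $j>n'$, \eqref{eq:linear} gives
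\[\E[d_j(n)\mid\mathcal F_j]\le m\prod_{t=j}^{n-1}\Big(1+\frac Ct\Big)\le m\varepsilon^{-C}.\]
Thus $\PP(d_j(n)>L\mid\mathcal F_j)\le\varepsilon/6$. The number of marked edges with younger end $j$ is $\mathcal F_j$-measurable. The expected number of bad edges is therefore at most $\varepsilon k\,\E[N(n)]/2$. In expectation, at most $\varepsilon\E[N(n)]$ vertices receive $k/2$ or more bad edges.

A vertex that receives at least $k/2$ marked edges that are not bad has $R_i\ge c(1-c)k/(2L)$, by \eqref{eq:PR} and $R_j\ge1-c$. We conclude that
\[\PP\Big(D_n>3k,\ R_{\phi_n}<\frac{c(1-c)k}{2L}\Big)\le\frac{\E[N(n')]+\varepsilon\E[N(n)]}{n}\longrightarrow2\varepsilon\,\PP(D>k).\]
The Portmanteau theorem gives \eqref{eq:growth}.

If $D$ has a power law, fix $\varepsilon$ with $4\varepsilon\,\PP(D>k)\le\PP(D>3k)$ for all large $k$. Then \eqref{eq:growth} provides $\delta>0$ with $\PP(R>\delta k)\ge\frac12\PP(D>3k)$ for all large $k$. By regular variation, this is the strong form.
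\end{proof}

\begin{rk}[Vertex types]
Suppose that each vertex receives a type at birth, and that the degree distribution within a given type, of positive limiting frequency, converges. The proof remains valid if $N(t)$ counts only vertices of that type and only edges into that type are marked. This recovers the type-dependent lower bounds of \cite{BHHL} from the degree distributions alone.\stopsign
\end{rk}

\section{Counterexamples to stronger lower bounds}\label{sec:sharp}
All examples use the following construction. Let $(H_k)$ be graphs without isolated vertices, and let $w_k\ge0$ satisfy $0<\sum_kw_k\vol(V(H_k))<\infty$. For large $n$, let $G_n$ be the disjoint union over $k$ of $\lfloor nw_k\rfloor$ copies of $H_k$. Equation \eqref{eq:PR} is solved on each component separately. By dominated convergence, Condition \ref{cond} holds, and with $W=\sum_kw_k|V(H_k)|$,
\begin{equation}\label{eq:mix}
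\PP\big((D,R)\in\cdot\,\big)=\frac1W\sum_kw_k\,\#\{i\in V(H_k)\colon(d_i,R_i)\in\cdot\,\}.
\end{equation}
If $H_k\in\mathcal C$ is $k$-regular and $w_k=\PP(D=k)/|V(H_k)|$, then the degree has the prescribed law and $R=1$. This is the construction of \cite[Section 3]{HHL}, and it proves Theorem \ref{thm:classes}(c).

\subsection{Trees that shield their hubs}
We surround each hub by layers whose degrees decrease at the rate at which PageRank discounts distance.

\begin{defn}[Shielding tree]
For integers $h\ge1$ and $k\ge c^{-(h+1)}$, let $T_{k,h}$ be the following tree. The root has $k$ children, each of \textit{level} $h$. A vertex of level $j\ge1$ has $\lceil c^{-j}\rceil-1$ children of level $j-1$. Vertices of level $0$ are leaves.\stopsign
\end{defn}

A vertex of level $j$ has degree $\lceil c^{-j}\rceil$, and the number of such vertices is at most
\begin{equation}\label{eq:levels}
k\prod_{l=j+1}^hc^{-l}=k\,c^{-h(h+1)/2}\,c^{\,j(j+1)/2}.
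\end{equation}
After $s\le h$ steps from the root, the walk is at the root or at a vertex of level at least $h+1-s$. In both cases the degree of its position is at least $c^{-(h+1-s)}$. For $s>h$ we only use that degrees are at least one. Then \eqref{eq:walk} gives
\begin{equation}\label{eq:root}
R_{\mathrm{root}}\le k\,(h+2)\,c^{h+1}.
\end{equation}
For $k=\lceil c^{-(h+1)}\rceil$ and $h\to\infty$, these are trees on $n$ vertices whose root has deficit at least $\exp((1-o(1))\sqrt{2\log(1/c)\log n})$. Hence Theorem \ref{thm:lower}(b) is false for every $\lambda\in(c,1)$.

\begin{pro}[Forests attain the worst case]\label{pro:forest}
For every $\tau>2$ there is a sequence of forests that satisfies Condition \ref{cond}, such that $D$ has a power law with exponent $\tau$ and \eqref{eq:rate} is an equality.
\end{pro}
\begin{proof}
For $k$ at least a large constant $k_0$, let $h_k$ be the largest integer $h$ with
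\[c^{-h(h+1)/2}\le k^{\tau-2}/(\log k)^2.\]
With $\sigma=\sqrt{2(\tau-2)\log(1/c)}$, we have $h_k\log(1/c)=(\sigma+o(1))\sqrt{\log k}$. In particular $H_k=T_{k,h_k}$ is well defined. Take $w_k=k^{-\tau}$ for $k\ge k_0$.

By \eqref{eq:levels} and $\sum_k1/(k(\log k)^2)<\infty$, the vertices of level $j$ have total weight $O(c^{\,j(j+1)/2})$. So $W<\infty$, and the construction applies because the volume of a tree is less than twice its size. The same bound shows that the non-root vertices of degree above $y$ have a total weight that decays faster than any power of $y$. They are negligible in both tails, since $R_i\le d_i$. By \eqref{eq:mix}, $\PP(D>y)\sim y^{-(\tau-1)}/[W(\tau-1)]$.

By \eqref{eq:root}, the root of $H_k$ has PageRank at most $k\exp(-(\sigma+o(1))\sqrt{\log k})$. If its PageRank exceeds $y$, then $k>y$, and hence $k\ge y\exp((\sigma+o(1))\sqrt{\log y})$. By \eqref{eq:mix},
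\[\PP(R>y)\le\PP(D>y)\exp\big(-(\tau-1)(\sigma+o(1))\sqrt{\log y}\big).\]
The reverse inequality is Proposition \ref{pro:rate}.
\end{proof}

This completes the proof of Theorem \ref{thm:classes}.

\subsection{Unions of complete bipartite graphs}
The next example shows that the exponent in Corollary \ref{cor:exponent} is optimal. It also shows that the power $p$ in Theorem \ref{thm:inverse}(b) cannot be bounded in terms of $\tau$ and $c$.

\begin{pro}[Polynomially rare regular subgraphs can change the exponent]
Let $\tau>2$ and $q>\tau-1$. There is a sequence that satisfies Condition \ref{cond} and the assumptions of Corollary \ref{cor:exponent}, for which \eqref{eq:exponent} is an equality and $\varrho_\varepsilon(r)=O(r^{-q})$ for every $\varepsilon>0$.
\end{pro}
\begin{proof}
Put $\gamma=(\tau-2)/(q-1)<1$ and $u_k=\lceil(k^{\tau-2}/(\log k)^2)^{1/(q-1)}\rceil=k^{\gamma+o(1)}$. For $k$ at least a large constant, let $H_k$ be the complete bipartite graph with $u_k$ \textit{hubs} of degree $k$ and $k$ other vertices of degree $u_k<k$. Take $w_k=k^{-\tau}/u_k$, so that $\sum_kw_k\vol(V(H_k))=2\sum_kk^{1-\tau}<\infty$. Orient all edges towards the hubs. Since
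\[\sum_kw_k\,k\,u_k^q=\sum_kk^{1-\tau}u_k^{q-1}<\infty,\]
the out-degrees have bounded $q$th moment. The same sum shows that the non-hubs contribute $O(y^{-q})$ to $\PP(D>y)$, so $D$ has a power law with exponent $\tau$. It also shows that the components with $u_k\ge r$, the only ones that can contain an $r$-regular subgraph, hold a fraction $O(r^{-q})$ of the vertices.

By \eqref{eq:walk}, $R_i\le d_i/u_k$ on $H_k$. Thus hubs have PageRank at most $k^{1-\gamma+o(1)}$, and all other vertices have PageRank at most one. By \eqref{eq:mix}, $\PP(R>y)\le y^{-(\tau-1)/(1-\gamma)+o(1)}$, which matches \eqref{eq:exponent}.
\end{proof}

\section{Discussion and open problems}\label{sec:disc}
In Section \ref{sec:directed} we compare Theorem \ref{thm:growth} with the directed versions of the same networks. Section \ref{sec:outlook} lists what remains open.

\subsection{Directed versus undirected growing networks}\label{sec:directed}
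Preferential attachment satisfies the hypothesis when it is undirected and violates it when it is directed; see \cite[Section 4.2]{HHL} for a heuristic explanation. The bias of directed PageRank towards old vertices has also been studied numerically \cite{MMZ}. We now prove that, for large damping factors, this contrast does not depend on the attachment rule.

In the setting of Definition \ref{def:growth}, direct the new edges from young to old, and let $m_i$ be the out-degree of $i>n_0$. Define $\vec P$ by $\vec p_{ij}=a_{ij}/m_i$ for $i>n_0$ and $j<i$, and by $\vec p_{ij}=0$ otherwise. Edges within $[n_0]$ are ignored, as they affect only the initial vertices. The directed PageRank on $G_n$ is
\[\vec R_j=(1-c)\sum_{s\ge0}c^sQ_s(j),\qquad\text{where }\ Q_s(j)=\sum_{i\in[n]}(\vec P^s)_{ij}.\]
Since $\E[\vec R_{\phi_n}]\le1$, these variables are tight. Let $\vec R$ be any subsequential limit in distribution.

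\begin{thm}[Failure of the hypothesis for directed growing networks]\label{thm:directed}
Let $(G_n)$ have at most linear attachment with constant $C$ and satisfy Condition \ref{cond}. Then $\E[\vec R^{\,p}]=\infty$ for every $p>1$ with $1-1/p>4C\log(1/c)$. In particular, if $D$ has a power law with exponent $\tau>2$ and
\[c>\exp\Big(-\frac{\tau-2}{4C(\tau-1)}\Big),\]
then $\vec R$ has an infinite moment of some order $p<\tau-1$, whereas the limiting in-degree does not.
\end{thm}
\begin{proof}
\textit{Step 1: The walk moves quickly to old vertices.} Put $\alpha=4C$ and $g_s(i)=\sum_j(\vec P^s)_{ij}\,j^\alpha$. The value $g_s(i)$ is determined when $i$ is born. Let
\[U_s(t)=\E\Big[\sum_{i\le t}d_i(t)g_s(i)\Big].\]
There is a constant $B$ with $\sum_id_i(t)\le Bt$, so that $U_0(t)\le Bt^{\alpha+1}$. For $s\ge1$ we have $U_s(n_0)=0$ and $m_{t+1}g_s(t+1)=\sum_{i\le t}a_{t+1,i}\,g_{s-1}(i)$. Hence, by \eqref{eq:linear},
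\[U_s(t+1)-U_s(t)=\E\Big[\sum_{i\le t}a_{t+1,i}\big(g_s(i)+g_{s-1}(i)\big)\Big]\le\frac Ct\big(U_s(t)+U_{s-1}(t)\big).\]
Since $t^{\alpha+1}+4Ct^\alpha\le(t+1)^{\alpha+1}$, induction on $s$ and $t$ gives $U_s(t)\le B3^{-s}t^{\alpha+1}$. Now $\sum_jQ_s(j)j^\alpha=\sum_ig_s(i)$ and $d_i(n)\ge1$. With $\theta=\mathrm e^{-s/\alpha}$, we obtain
\begin{equation}\label{eq:young}
\E\big[Q_s(\phi_n)\ind{\phi_n>\theta n}\big]\le B3^{-s}\theta^{-\alpha}=B(\mathrm e/3)^s.
\end{equation}

\textit{Step 2: Small sets carry little mass.} Fix $s$. For a random set $S\subseteq[n]$, let $S^{(s)}$ be the set of vertices within undirected distance $s$ of $S$. For every $\Delta$, we have $|S^{(1)}|\le(1+\Delta)|S|+x_\Delta$. Condition \ref{cond} makes $(D_n)$ uniformly integrable. By induction on $s$, it follows that $\E|S^{(s)}|/n\to0$ as $\E|S|/n\to0$, uniformly in $n$ and $S$.

We use this twice. First, row $i$ of $\vec P^s$ sums to one unless $i\in[n_0]^{(s)}$, so $\E[Q_s(\phi_n)]\to1$. Second, $\sum_{j\in S}Q_s(j)\le|S^{(s)}|$ for every $S$, and the set $S=\{j\colon Q_s(j)>T\}$ has at most $n/T$ elements. So $(Q_s(\phi_n))_n$ is uniformly integrable.

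\textit{Step 3: Conclusion.} Take $s$ so large that the right-hand side of \eqref{eq:young} is at most $1/4$. By Step 2 there is $T$ such that, for all large $n$,
\[\frac14\le\E\big[(Q_s(\phi_n)\wedge T)\ind{\phi_n\le\theta n}\big]\le\theta^{1-1/p}\,\E\big[(Q_s(\phi_n)\wedge T)^p\big]^{1/p},\]
where the second step is H\"older's inequality. We have $\vec R_j\wedge T\ge(1-c)c^s(Q_s(j)\wedge T)$. Passing to the limit along the subsequence gives
\[\E[\vec R^{\,p}]^{1/p}\ge\E[(\vec R\wedge T)^p]^{1/p}\ge\frac{1-c}{4}\Big(c\,\mathrm e^{(1-1/p)/(4C)}\Big)^s.\]
By the choice of $p$, this tends to infinity with $s$. For the last claim, take $p$ slightly below $\tau-1$ and note that the in-degree is at most the degree.
\end{proof}

\subsection{Conclusion and outlook}\label{sec:outlook}
On undirected graphs, the power-law hypothesis has a deterministic explanation. A hub can have small PageRank only if many of its neighbors have large degree and small PageRank relative to it. Unless these vertices form a club, their number multiplies at each step away from the hub, and the graph soon runs out of vertices.

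Several questions remain. The obstruction in Theorem \ref{thm:inverse} is necessary for a given sequence to violate the hypothesis, but we prove it sufficient only at the level of classes. It would be interesting to extend Theorem \ref{thm:classes} to classes that are closed only under \textit{induced} subgraphs and disjoint unions. Our results bound the ratio of the two tails and do not show that it converges. Finally, Theorem \ref{thm:directed} requires $c$ to be close to one, whereas directed preferential attachment violates the hypothesis for every $c$ \cite{BaOC22}. We do not determine which rules satisfying \eqref{eq:linear} share that property.

\end{document}
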